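# On the Limits of Friction Damping under Internal Resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

Internal resonances can impair friction damping. For two beams coupled by a friction joint, simulations by Krack, Bergman and Vakakis showed that a 1:3 resonance can roughly double the peak stress. This work determines when such a loss occurs in lightly damped structures and how large it can be. We consider any finite number of modes and elastic Coulomb joints, without truncating harmonics or assuming periodic motion. Above a critical excitation level, the largest response over all detunings is obtained up to a bounded remainder from a convex minimization problem. For a single joint, a $1:h$ resonance with odd $h\ge3$ multiplies the classical critical level by exactly $2\cos(\pi/(3h))-1$. Even and non-integer ratios leave it unchanged. Between the reduced and the classical level, the peak stress of the two beams has the exact order $1/(D+|\Delta|)$, where $D$ is the damping ratio and $\Delta$ the detuning. The amplification due to internal resonance is thus unbounded. On the other hand, raising the limit friction forces by 13.8% compensates for a 1:3 resonance at leading order, and raising them by 27.4% compensates for any combination of internal resonances between distinct frequencies. Both margins are optimal up to rounding.

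*Keywords:* friction damping, internal resonance, jointed structures, response bounds, convex duality

## 1. Introduction

Many flexible structures have so little material damping that they depend on friction joints to survive resonance [1]. Since the friction force is bounded, this protection has a limit. For an undamped oscillator with Coulomb friction, Den Hartog [2] found that the resonance is finite only if the excitation amplitude is below $4/\pi$ times the limit friction force; see [3] for a rigorous treatment. The number $4/\pi$ is the fundamental amplitude of a unit square wave. Structures with several modes were analyzed by Dowell [4], who retained one harmonic of the friction force. Marino and Cicirello [5, 6] obtained exact non-sticking solutions for a single contact, and from them conditions for finite resonance peaks. In these solutions, the friction force is again a square wave.

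A square wave also has higher harmonics, and these can drive other modes. Krack, Bergman and Vakakis [7] studied the consequences numerically for two beams near a 1:3 internal resonance. They found a benefit of about 10% for one tuning of a soft joint and roughly a doubling of the peak stress for a stiff joint. They traced the loss to the third harmonic of the joint motion and advised designers to avoid internal resonances. Porter and Brake [8, 9] have since developed methods to track and reconstruct such resonances, and compared them with measurements on a jointed beam with a 1:7 frequency ratio. A recent overview [10] names resonant modal interactions as the main restriction of single-nonlinear-mode theory. These studies compute or measure the response of given systems. To our knowledge, it has remained open how large the loss can become and what suffices to prevent it.

The present study answers both questions analytically for light material damping. Several known ideas are used. Testing a bounded force against the resonant linear motions is classical in the theory of resonance [11]. The duality between bounded forces and mean absolute velocities belongs to the Markov moment problem [12] and also appears in the control of oscillators [13]. Notched square waves that lack selected harmonics are known from power inverters [14]. Comparing two motions by means of the monotonicity of friction is standard [15]. Our contribution is the sharp critical levels and two-sided response bounds for the hysteretic structural problem.

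The model is introduced in Sec. 2. In Sec. 3, we determine which harmonics the joints can deliver and deduce the critical excitation level. The response bounds are proved in Sec. 4 and applied to the beams of [7]. Conclusions are drawn in Sec. 5.

## 2. Model description

### 2.1. Problem formulation

Consider $n$ mass-normalized modes of a linear structure, coupled by $m$ friction joints:

$$\ddot q_i+\varepsilon\gamma_i\dot q_i+\omega_i^2q_i+\sum_{j=1}^m b_{ji}f_j=p_i\cos\Omega t,\qquad i=1,\dots,n. \tag{1}$$

Mode 1 is driven near resonance, with $p:=p_1>0$. It need not be the lowest mode. The modal damping ratios $D_i$ satisfy $2D_i\omega_i=\varepsilon\gamma_i$, where $\gamma_i>0$ and $\gamma_1=1$. Light damping means that $\varepsilon>0$ is small.

Joint $j$ is an elastic Coulomb element, that is, a spring of stiffness $k_j>0$ in series with a slider of limit force $F_j>0$. Its relative displacement $w_j$, slip $s_j$ and force $f_j$ obey

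$$w_j=\sum_i b_{ji}q_i=s_j+\frac{f_j}{k_j},\qquad |f_j|\le F_j,\qquad f_j\dot s_j=F_j|\dot s_j|. \tag{2}$$

Parallel elements, as in discrete microslip models, are allowed. We assume that every mode moves at least one joint, so that for each $i$ some $b_{ji}$ is nonzero.

A *motion* is a solution for $t\ge0$ from any initial state. The operator $w_j\mapsto f_j$ is Lipschitz continuous in the maximum norm, and $|\dot s_j|\le|\dot w_j|$ almost everywhere [16]. Hence motions exist, and $f_j$ and $s_j$ are locally Lipschitz. For fixed $\varepsilon>0$ each motion is bounded, because Eq. (1) is a stable linear system with bounded input.

### 2.2. Tuning

Fix distinct nominal frequencies $\bar\omega_i>0$. Let $I$ be the set of modes for which $h_i=\bar\omega_i/\bar\omega_1$ is an integer, and let $h_*$ be the largest of these integers. The pairs $(i,h_i)$ with $i\in I$ are called *resonant*. They include $(1,1)$.

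The frequencies may vary in the *near-resonant range* $|\Omega-\bar\omega_1|\le\delta$, $|\omega_i-\bar\omega_i|\le\delta$. We fix $\delta>0$ so small that the $\omega_i$ remain positive and distinct and that, for some $\beta>0$,

$$\Big|h\Omega-\frac{\omega_i^2}{h\Omega}\Big|\ge\beta h\qquad\text{for all non-resonant pairs }(i,h),\ h=1,2,\dots \tag{3}$$

This is possible because the inequality is automatic for large $h$, and only finitely many other pairs remain. The resonant pairs have the impedances

$$Z_i=\varepsilon\gamma_i+\mathrm i\Big(h_i\Omega-\frac{\omega_i^2}{h_i\Omega}\Big),\qquad i\in I. \tag{4}$$

*Exact tuning* means $\omega_i=h_i\Omega$ for all $i\in I$.

Throughout, the positive constants $c$ and $C$ and the bounds implied by $O(1)$ are independent of $\varepsilon$, of the frequencies within this range, and of the motion. They depend on the remaining data, including the joint stiffnesses. They can be kept fixed under small changes of $b_{ji}$, $p_i$ and $\gamma_i$.

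### 2.3. Measures of the vibration level

We write $\langle a\rangle$ for the limit of $t^{-1}\int_0^t a$ along a sequence $t\to\infty$. Each argument involves finitely many bounded functions, so every sequence has a subsequence on which all their averages exist. The estimates hold for every such choice. For periodic motion, $\langle a\rangle$ is the average over a period.

Two measures are used:

$$R=\Big(2\sum_i\gamma_i\langle\dot q_i^2\rangle\Big)^{1/2},\qquad A=\limsup_{t\to\infty}\big(|q|+|\dot q|\big). \tag{5}$$

Thus $\varepsilon R^2/2$ is the mean power dissipated in the material. If only mode 1 vibrates, and does so harmonically, $R$ is its velocity amplitude.

### 2.4. The two-beam system

The model of [7] consists of two cantilevers joined at their tips by one element with $F_1=\mu N$. The force $p_{\rm exc}\cos\Omega t$ acts on the left tip, so that $p=b_{11}p_{\rm exc}$ with $b_{11}>0$. The right beam differs from the left only in its height, which is $3(1+\Delta)$ times as large. All modes have the damping ratio $D$.

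At $\Delta=0$, the six retained frequencies are $1$, $3$, $6.27$, $17.5$, $18.8$ and $34.4$ in units of $\omega_1$. We set $\omega_1=1$. Then

$$I=\{1,2\},\quad h_2=3,\quad \varepsilon=2D,\quad \omega_2=\gamma_2=\frac{b_{11}^2}{b_{12}^2}=3(1+\Delta). \tag{6}$$

## 3. Mechanism of the friction-induced modal interactions

A resonant mode stays bounded as $\varepsilon\to0$ only if the net force at its frequency tends to zero. The joints must therefore cancel the excitation of mode 1 without exciting its resonant partners. Subsecs. 3.1 and 3.2 determine when a bounded force can do this. Subsec. 3.3 relates the actual motion to such a force.

### 3.1. Harmonics that the joints can deliver

A measurable $2\pi$-periodic force $\varphi=(\varphi_1,\dots,\varphi_m)$ is *admissible* if $|\varphi_j|\le F_j$. It is *regular* if, in addition, the total variation of $\varphi_j$ per period is at most $4h_*F_j$. Its resonant harmonics are

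$$g_i[\varphi]=\sum_j\frac{b_{ji}}{\pi}\int_0^{2\pi}\varphi_j(\theta)\,\mathrm e^{-\mathrm ih_i\theta}\,\mathrm d\theta,\qquad i\in I.$$

Let $K\subset\mathbb C^I$ be the set of all $g[\varphi]$ with admissible $\varphi$. For modal velocity amplitudes $z\in\mathbb C^I$, define $(g,z)=\operatorname{Re}\sum_i g_i\bar z_i$ and

$$v_j(\theta)=\sum_{i\in I}b_{ji}\operatorname{Re}\big(z_i\mathrm e^{\mathrm ih_i\theta}\big),\qquad \Psi(z)=\sum_j\frac{F_j}{\pi}\int_0^{2\pi}|v_j|\,\mathrm d\theta. \tag{7}$$

The function $\Psi$ is a norm, since the $h_i$ are distinct and every mode moves a joint.

**Lemma 1.** *The set $K$ is compact and convex, and each of its points is generated by a regular force. Moreover, $\max_{g\in K}(g,z)=\Psi(z)$. An admissible force attains this maximum if and only if $\varphi_jv_j=F_j|v_j|$ almost everywhere for all $j$.*

*Proof.* We have $(g[\varphi],z)=\pi^{-1}\sum_j\int\varphi_jv_j\le\Psi(z)$, with the stated condition for equality. The maximizer $\varphi_j=F_j\operatorname{sgn}v_j$ is regular, because $v_j$ either vanishes identically or has at most $2h_*$ zeros per period.

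The set generated by regular forces is convex, and it is compact by Helly's selection theorem. Its support function is $\Psi$. It therefore contains every $g$ with $(g,z)\le\Psi(z)$ for all $z$, and so it equals $K$. ∎

For $J\subset I$ with $1\in J$, let $P_J$ be the largest real $g_1$ among the points of $K$ with $g_i=0$ for $i\in J\setminus\{1\}$. This is the largest excitation that the joints can cancel without driving the other modes in $J$. The projection of $K$ onto $\mathbb C^J$ contains $(P,0,\dots,0)$ if and only if $P\operatorname{Re}z_1\le\Psi(z)$ for all $z$ supported in $J$. Hence

$$P_J=\min\{\Psi(z):\ \operatorname{Re}z_1=1,\ z_i=0\text{ for }i\notin J\}. \tag{8}$$

The two extreme cases are

$$P_0:=P_{\{1\}}=\frac4\pi\sum_jF_j|b_{j1}|,\qquad P_*:=P_I. \tag{9}$$

Here $P_0$ is the classical limit, and $|g_1|\le P_0$ on $K$. We call $P_*$ the *critical excitation level*. Clearly $P_*\le P_J\le P_0$.

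**Lemma 2.** *For any motion, let $V_i=2\langle\dot q_i\mathrm e^{-\mathrm ih_i\Omega t}\rangle$. There is a point $g\in K$ such that, for $i\in I$,*

$$Z_iV_i=p\delta_{i1}-g_i,\qquad |V_i|^2\le2\langle\dot q_i^2\rangle,\qquad |V_i|^2\le2h_i^2\Omega^2\langle q_i^2\rangle, \tag{10}$$

*where $\delta_{i1}$ is the Kronecker symbol.*

*Proof.* Multiply Eq. (1) by $2\mathrm e^{-\mathrm ih_i\Omega t}$, average, and integrate by parts. The boundary terms vanish in the limit. Over $L$ excitation periods, the friction term gives $g_i[\varphi]$ for the admissible force

$$\varphi(\theta)=\frac1L\sum_{l=0}^{L-1}f\big((\theta+2\pi l)/\Omega\big).$$

Since $K$ is closed, the limit lies in $K$. The two estimates are Bessel's inequality for $\dot q_i$ and $q_i$. ∎

### 3.2. Influence of the frequency ratios on the critical excitation level

Let $\mathcal H$ be the set of odd ratios $h_i\ge3$. Define $\lambda$ as $\pi/4$ times the largest fundamental amplitude of a scalar periodic function that is bounded by one and has no harmonics of order $h\in\mathcal H$.

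**Theorem 1.**

*(a) For any number of joints, $\lambda P_0\le P_*\le P_0$. For a single joint, $P_*=\lambda P_0$.*

*(b) If $\mathcal H$ is empty, then $\lambda=1$. If $\mathcal H=\{h\}$, then*

$$\lambda=\lambda_h:=2\cos\frac{\pi}{3h}-1. \tag{11}$$

*(c) In all cases $\lambda\ge\pi/4$. If $\mathcal H$ contains all odd numbers from 3 to $L$, then $\lambda\le(\pi/4)(1+1/L)$.*

*(d) Suppose that all $b_{j1}\ne0$. Then $P_*=P_0$ if and only if*

$$\sum_jF_j\operatorname{sgn}(b_{j1})\,b_{ji}=0\qquad\text{whenever }h_i\in\mathcal H. \tag{12}$$

*Proof.* (a) Let $\psi$ attain $\lambda$, with its phase chosen so that the fundamental is $(4\lambda/\pi)\cos\theta$. Replacing $\psi$ by $[\psi(\theta)-\psi(\theta+\pi)]/2$ removes the even harmonics and preserves the odd ones. The forces $\varphi_j=F_j\operatorname{sgn}(b_{j1})\psi$ then generate $(\lambda P_0,0,\dots,0)$. For a single joint, all $b_{1i}$ are nonzero. Thus $g_i=0$ requires harmonic $h_i$ of the force to vanish, which gives the reverse inequality.

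(b) For empty $\mathcal H$ the square wave is optimal. Otherwise we use the notched wave $\psi_\alpha$ (cf. [14]). It is odd and $2\pi$-periodic, equals $1$ on $(\alpha,\pi-\alpha)$, and equals $-1$ on the rest of $(0,\pi)$. Its Fourier series is

$$\psi_\alpha(\theta)=\frac4\pi\sum_{l\ \rm odd}\frac{2\cos l\alpha-1}{l}\sin l\theta. \tag{13}$$

We claim that, almost everywhere,

$$\psi_\alpha=\operatorname{sgn}v_\alpha,\qquad v_\alpha(\theta)=\sin\theta-\frac{\sin\alpha}{\sin h\alpha}\sin h\theta,\qquad 0<\alpha\le\frac\pi{3h}. \tag{14}$$

By symmetry, it suffices to consider $0<\theta\le\pi/2$. With $U(\theta)=\sin h\theta/\sin\theta$, we have $v_\alpha=[1-U(\theta)/U(\alpha)]\sin\theta$. The function $U$ decreases strictly on $(0,\pi/h]$, since it is a Chebyshev polynomial in $\cos\theta$ evaluated to the right of its largest zero. On $[\pi/h,\pi/2]$,

$$U(\theta)\le\frac1{\sin(\pi/h)}<\frac{\sqrt3/2}{\sin(\pi/(3h))}=U\Big(\frac\pi{3h}\Big)\le U(\alpha),$$

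because $\sin(\pi/h)/\sin(\pi/(3h))=1+2\cos(2\pi/(3h))>2$. This proves Eq. (14).

Now take $\alpha=\pi/(3h)$. By Eq. (13), harmonic $h$ of $\psi_\alpha$ vanishes and its fundamental amplitude is $4\lambda_h/\pi$. Any competitor $\psi$ can be shifted so that its fundamental is a sine, and then

$$\int\psi\sin\theta=\int\psi v_\alpha\le\int|v_\alpha|=\int\psi_\alpha v_\alpha=\int\psi_\alpha\sin\theta.$$

(c) The function $\cos\theta$ gives the lower bound. For the upper bound, take the nonnegative Fejér kernel $\Phi(\theta)=1+2\sum_{l=1}^L\big(1-\frac l{L+1}\big)\cos l\theta$ and put $v(\theta)=\Phi(\theta)-\Phi(\theta+\pi)$. This function has only odd harmonics up to order $L$. Its fundamental amplitude is $4L/(L+1)$, and $\pi^{-1}\int|v|\le4$. Testing a competitor with cosine fundamental against $v$ bounds its fundamental amplitude by $1+1/L$.

(d) By Lemma 1, $g_1=P_0$ holds only for $\varphi_j=F_j\operatorname{sgn}(b_{j1})\operatorname{sgn}\cos\theta$. A square wave contains every odd harmonic and no even one. The other $g_i$ therefore vanish exactly when Eq. (12) holds. ∎

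### 3.3. Power balance relative to a comparison motion

Given a regular force $\varphi$, let $y$ be the periodic solution of the linear equations

$$\ddot y_i+\varepsilon\gamma_i\dot y_i+\omega_i^2y_i=\rho_i(t):=p_i\cos\Omega t-\sum_jb_{ji}\varphi_j(\Omega t). \tag{15}$$

The right-hand side is bounded by $G_i=|p_i|+\sum_j|b_{ji}|F_j$. By Eq. (3), its non-resonant harmonics $\hat\rho_i(h)$ contribute at most $\sum_h|\hat\rho_i(h)|/(\beta h)$ to $\dot y_i$. This sum is at most $CG_i$, by the Cauchy–Schwarz and Bessel inequalities. Hence, uniformly in time,

$$\dot y_i=\operatorname{Re}\big(z_i\mathrm e^{\mathrm ih_i\Omega t}\big)+O(1),\qquad z_i=\frac{p\delta_{i1}-g_i[\varphi]}{Z_i},\qquad i\in I, \tag{16}$$

and $\dot y_i=O(1)$ for $i\notin I$. The mean of $y$ is also bounded, so

$$Y:=\max_t\big(|y|+|\dot y|\big)\le C(1+|z|).$$

**Lemma 3.** *Let $x=q-y$, $E=\frac12\sum_i(\dot x_i^2+\omega_i^2x_i^2)$ and $u_j=\sum_ib_{ji}\dot y_i$. For every motion and $t_1\ge t_0$,*

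$$\begin{aligned}
E(t_1)-E(t_0)&+\int_{t_0}^{t_1}\Big[\varepsilon\sum_i\gamma_i\dot x_i^2+\sum_j(F_j-|\varphi_j|)|\dot s_j|\Big]\mathrm dt\\
&\le\int_{t_0}^{t_1}\sum_j\big(F_j|u_j|-\varphi_ju_j\big)\,\mathrm dt+C(1+t_1-t_0).
\end{aligned} \tag{17}$$

*Proof.* Subtract Eq. (15) from Eq. (1), multiply by $\dot x_i$, and sum:

$$\dot E+\varepsilon\sum_i\gamma_i\dot x_i^2=-\sum_j(f_j-\varphi_j)\Big(\dot s_j+\frac{\dot f_j}{k_j}-u_j\Big).$$

Eq. (2) gives

$$(f_j-\varphi_j)\dot s_j\ge(F_j-|\varphi_j|)|\dot s_j|,\qquad (f_j-\varphi_j)u_j\le F_j|u_j|-\varphi_ju_j.$$

For the spring term, $|\int f_j\dot f_j|\le F_j^2/2$. Integration by parts gives $|\int\varphi_j\dot f_j|\le2F_j^2+F_j\operatorname{Var}\varphi_j$. The variation over $[t_0,t_1]$ is at most $C(1+t_1-t_0)$, since $\varphi$ is regular. ∎

If the comparison force stays strictly below the friction limit, the slip term controls the motion without help from the material damping.

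**Lemma 4.** *There is an $\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and a regular force satisfies $|\varphi_j|\le(1-\eta)F_j$ for all $j$, with $0<\eta\le1$, then every motion has*

$$A\le C(1+Y)/\eta.$$

*This also holds for $\Omega$ in any fixed compact interval of positive frequencies.*

*Proof.* Put $X=|q|+|\dot q|$. On $[t,t+1]$, let $q^\circ$ solve Eq. (1) without excitation and joint forces, starting from the state of $q$ at time $t$. The omitted forces are bounded, so $|q-q^\circ|\le C$ on this interval.

Consider the oscillation (maximum minus minimum) of $\sum_ib_{ji}q_i^\circ$ over the interval, summed over $j$. This is a seminorm of the initial state. For $\varepsilon=0$ it is a norm, because $1$, $\cos\omega_it$ and $\sin\omega_it$ are linearly independent and every mode moves a joint. By continuity and compactness, it is at least $cX(t)$ for all natural frequencies in the range and all sufficiently small $\varepsilon$. The oscillation of $w_j$ is at most $\int|\dot s_j|+2F_j/k_j$. Therefore

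$$\sum_j\int_t^{t+1}|\dot s_j|\ge cX(t)-C.$$

Insert this into Eq. (17), and use $\sqrt E\le C(X+Y)$ and $|u_j|\le CY$. The result is

$$E(t+1)\le E(t)-c\eta\sqrt{E(t)}+M,\qquad M=C(1+Y).$$

If $\sqrt{E(t)}\ge2M/(c\eta)$, the energy falls by at least $M$ in the next unit of time. Otherwise it rises by at most $M$. Hence $\limsup E\le(2M/(c\eta))^2+M$, and the claim follows from $X\le C\sqrt E+Y$. Neither this argument nor Lemma 3 uses Eq. (3), which gives the last assertion. ∎

## 4. Resulting response levels and their dependence on detuning

We first determine the largest response over all detunings, and then the response at a given detuning and excitation frequency. The results are subsequently made explicit for the two beams and turned into design rules.

### 4.1. Worst case over all detunings

Define the weighted distance of the excitation from the set $K$,

$$d=\min_{g\in K}\Big(\sum_{i\in I}\frac{|p\delta_{i1}-g_i|^2}{\gamma_i}\Big)^{1/2}. \tag{18}$$

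It does not depend on the joint stiffnesses, and it is positive exactly when $p>P_*$. Since $|g_1|\le P_0$ on $K$, and $K$ contains $(\min(p,P_*),0,\dots,0)$,

$$(p-P_0)_+\le d\le(p-P_*)_+, \tag{19}$$

where $x_+=\max(x,0)$.

**Theorem 2.** *For every $\varepsilon>0$ and throughout the near-resonant range, every motion satisfies*

$$\varepsilon R^2\le dR+C_0,\qquad C_0=\frac2\beta\sum_iG_i^2+\frac{4h_*(\bar\omega_1+\delta)}\pi\sum_j\frac{F_j^2}{k_j}. \tag{20}$$

*At exact tuning, every motion satisfies $R\ge d/\varepsilon$. Consequently, for $p>P_*$,*

$$\frac d\varepsilon\le\sup R\le\frac d\varepsilon+\frac{C_0}d, \tag{21}$$

*where the supremum is over all motions and all $\Omega,\omega_1,\dots,\omega_n$ in the range, with the other data fixed.*

*Proof.* At exact tuning $Z_i=\varepsilon\gamma_i$, and Lemma 2 gives

$$R^2\ge\sum_{i\in I}\gamma_i|V_i|^2=\frac1{\varepsilon^2}\sum_{i\in I}\frac{|p\delta_{i1}-g_i|^2}{\gamma_i}\ge\frac{d^2}{\varepsilon^2}.$$

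For the upper bound, let $\varphi$ be a regular force that generates the minimizer in Eq. (18). The mean power balance of Eq. (1) is

$$\tfrac12\varepsilon R^2=\sum_i\langle p_i\cos\Omega t\ \dot q_i\rangle-\sum_j\langle f_j\dot w_j\rangle.$$

The friction power obeys

$$\langle f_j\dot w_j\rangle=F_j\langle|\dot s_j|\rangle\ge\langle\varphi_j\dot s_j\rangle=\langle\varphi_j\dot w_j\rangle-\frac{\langle\varphi_j\dot f_j\rangle}{k_j}.$$

Integration by parts and regularity give $|\langle\varphi_j\dot f_j\rangle|\le2h_*\Omega F_j^2/\pi$. With $\rho_i$ from Eq. (15), it follows that

$$\tfrac12\varepsilon R^2\le\sum_i\langle\rho_i\dot q_i\rangle+\frac{2h_*\Omega}\pi\sum_j\frac{F_j^2}{k_j}. \tag{22}$$

Split $\rho_i=\rho_i^{\rm r}+\rho_i^{\rm n}$, where $\rho_i^{\rm r}$ is harmonic $h_i$ for $i\in I$ and zero otherwise. Then $\sum_i\langle(\rho_i^{\rm r})^2\rangle/\gamma_i=d^2/2$. By the Cauchy–Schwarz inequality,

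$$\sum_i\langle\rho_i^{\rm r}\dot q_i\rangle\le\tfrac12dR.$$

For the remainder, let $\chi_i$ be the periodic solution of the adjoint equation $\ddot\chi_i-\varepsilon\gamma_i\dot\chi_i+\omega_i^2\chi_i=\rho_i^{\rm n}$. Eq. (3) and Parseval's identity yield $\langle\dot\chi_i^2\rangle^{1/2}\le G_i/\beta$. Integrating by parts and using Eq. (1),

$$\langle\rho_i^{\rm n}\dot q_i\rangle=-\big\langle\dot\chi_i\,(\ddot q_i+\varepsilon\gamma_i\dot q_i+\omega_i^2q_i)\big\rangle\le\frac{G_i^2}\beta.$$

Substitution into Eq. (22) proves Eq. (20). If $R\ge d/\varepsilon>0$, then $\varepsilon R\le d+C_0/R\le d+\varepsilon C_0/d$, which proves Eq. (21). ∎

For a structure with $I=\{1\}$ and $p>P_0$, Eq. (21) gives the peak $(p-P_0)/\varepsilon+O(1)$. With any tuning of the other modes, Lemma 2 gives $R\ge|V_1|\ge(p-P_0)/\varepsilon$ at $\Omega=\omega_1$. Above the classical limit, *no tuning can therefore reduce the peak by more than a fraction of order $\varepsilon$*.

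Eq. (18) also shows that more damping in a partner mode never raises $d$. This agrees with the trend that [7] found when comparing damping models.

### 4.2. Response at a given detuning and excitation frequency

A large response requires a set of modes $J$ that the joints cannot hold and whose impedances are all small. We therefore define

$$\tau=\min_{J:\ P_J<p}\ \max_{i\in J}|Z_i|, \tag{23}$$

with $\tau=\infty$ if there is no such set.

**Theorem 3.** *Let $p$ differ from the finitely many levels $P_J$, and let $\varepsilon\le\varepsilon_0$. Throughout the near-resonant range, every motion satisfies*

$$\frac c\tau\le\langle|q|^2\rangle^{1/2}\le A\le C\Big(1+\frac1\tau\Big). \tag{24}$$

*In particular, for $p<P_*$ the response is bounded uniformly in damping and detuning.*

*Proof.* For the lower bound we may assume $\tau<\infty$. Let $J$ attain the minimum in Eq. (23), and let $z^\circ$ attain the minimum in Eq. (8). By Lemmas 1 and 2,

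$$0<p-P_J\le p-(g,z^\circ)=\operatorname{Re}\sum_{i\in J}Z_iV_i\bar z_i^\circ\le C\tau\langle|q|^2\rangle^{1/2}.$$

For the upper bound, put $J'=\{i\in I:|Z_i|<\tau\}$.

- If $1\notin J'$, take $\varphi=0$. Eq. (16) then has $|z|\le p/\tau$.
- If $1\in J'$, then $P_{J'}>p$, since otherwise $J'$ would give a smaller value in Eq. (23). Take a regular force that attains $P_{J'}$ and multiply it by $p/P_{J'}<1$. In Eq. (16), $z_i=0$ on $J'$ and $|z_i|\le C/\tau$ elsewhere.

In both cases $Y\le C(1+1/\tau)$, and Lemma 4 applies with one of finitely many positive values of $\eta$. ∎

The lower bounds in Theorems 2 and 3 use only $|f_j|\le F_j$. They hold for rigid Coulomb contacts and for any other law with the same force limit.

The leading term of the whole response curve is determined by a finite-dimensional problem.

**Theorem 4.** *There is exactly one pair $(z,g)$ with*

$$Z_iz_i=p\delta_{i1}-g_i\quad(i\in I),\qquad g\in K,\qquad(g,z)=\Psi(z). \tag{25}$$

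*For $\varepsilon\le\varepsilon_0$ and throughout the near-resonant range, every motion satisfies*

$$\sum_{i\in I}\Big\langle\big[\dot q_i-\operatorname{Re}(z_i\mathrm e^{\mathrm ih_i\Omega t})\big]^2\Big\rangle+\sum_{i\notin I}\langle\dot q_i^2\rangle\le\frac C\varepsilon. \tag{26}$$

*At exact tuning, $g$ is the minimizer in Eq. (18).*

*Proof.* Put $T(g)_i=(g_i-p\delta_{i1})/Z_i$. By Lemma 1, Eq. (25) is the variational inequality $(T(g),g'-g)\ge0$ for all $g'\in K$. Such an inequality has a solution whenever $T$ is continuous and $K$ is nonempty, compact and convex in finite dimensions [17, Ch. I]. The solution is unique because, for $g\ne g'$,

$$(T(g)-T(g'),g-g')=\sum_i\operatorname{Re}(1/Z_i)\,|g_i-g_i'|^2>0.$$

For $Z_i=\varepsilon\gamma_i$, the inequality is the optimality condition of Eq. (18).

Choose a regular $\varphi$ that generates $g$. Lemma 1 gives $\varphi_jv_j=F_j|v_j|$, and Eq. (16) gives $u_j=v_j(\Omega t)+O(1)$. The integrand on the right of Eq. (17) is thus $O(1)$. Averaging yields $\varepsilon\sum_i\gamma_i\langle\dot x_i^2\rangle\le C$. Together with Eq. (16), this is Eq. (26). ∎

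At fixed scaled impedances $Z_i/\varepsilon$, the vector $\varepsilon z$ is independent of $\varepsilon$, and it is nonzero for $p>P_*$. The relative root-mean-square (RMS) error in Eq. (26) is then $O(\sqrt\varepsilon)$. Any coexisting or non-periodic responses agree to this accuracy.

### 4.3. The two beams near the 1:3 resonance

Let $\xi=p/P_0=\pi p_{\rm exc}/(4\mu N)$. By Theorem 1, the critical value is $\lambda_3=2\cos20^\circ-1\approx0.8794$. The interval $\lambda_3<\xi<1$ corresponds to

$$1.1197\approx\frac4\pi\big(2\cos20^\circ-1\big)<\frac{p_{\rm exc}}{\mu N}<\frac4\pi\approx1.2732. \tag{27}$$

We use the objective function of [7]: $S(D,\Delta)$ is the largest RMS bending stress over both beams and over $0.5\le\Omega\le2.8$. If several motions exist at a frequency, any of them may be selected.

**Theorem 5.** *Fix any joint stiffness, and let $D$ and $|\Delta|$ be sufficiently small.*

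*(a) If $\xi<\lambda_3$, then $S(D,\Delta)\le C$. If $\lambda_3<\xi<1$, then*

$$\frac c{D+|\Delta|}\le S(D,\Delta)\le\frac C{D+|\Delta|}. \tag{28}$$

*(b) At exact tuning, put $r=b_{12}^2/(\gamma_2b_{11}^2)$, which equals $1/9$ for the beams. For $\xi>\lambda_3$,*

$$|z_1|=\frac{aP_0}\varepsilon,\qquad d=P_0\sqrt{a^2+r\kappa^2}. \tag{29}$$

*If $\xi\ge1+r$, then $a=\xi-1$ and $\kappa=1/3$. Otherwise $a$ and $\kappa$ are given by the unique $\alpha\in(0,\pi/9)$ with*

$$\kappa=\frac{2\cos3\alpha-1}3,\qquad a=r\kappa\,(1+2\cos2\alpha),\qquad\xi=2\cos\alpha-1+a. \tag{30}$$

*Part (b) holds for every single-joint system with $I=\{1,2\}$ and $h_2=3$.*

*Proof.* (a) The largest RMS stress is at most $CA$. It is at least $c\langle|q|^2\rangle^{1/2}$, because the spatial integral of the squared stress is comparable to the strain energy. For $|\Omega-1|\ge\delta$, no natural frequency is close to $\Omega$, and Lemma 4 with $\varphi=0$ gives a uniform bound.

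For $|\Omega-1|\le\delta$ we apply Theorem 3. If $\xi<\lambda_3$, then $\tau=\infty$. If $\lambda_3<\xi<1$, the only set in Eq. (23) is $J=\{1,2\}$. By Eqs. (4) and (6), $|Z_1|$ is comparable to $D+|\Omega-1|$, and $|Z_2|$ is comparable to $D+|\Omega-1-\Delta|$. Hence $\tau$ is comparable to $D+|\Delta|+|\Omega-1|$. Maximizing over $\Omega$ gives Eq. (28).

(b) The expression for $\xi$ in Eq. (30) decreases strictly from $1+r$ to $\lambda_3$ as $\alpha$ goes from $0$ to $\pi/9$. Thus $\alpha$ exists and is unique. For $\xi\ge1+r$, set $\alpha=0$.

Orient the joint so that $b_{11}>0$, shift time so that the excitation is $p\sin\theta$, and take $\varphi=F_1\psi_\alpha$. By Eq. (13), the resonant velocities of the two modes are

$$\frac{P_0}\varepsilon\,a\sin\theta\qquad\text{and}\qquad-\frac{P_0}{\varepsilon\gamma_2}\frac{b_{12}}{b_{11}}\,\kappa\sin3\theta.$$

The joint velocity is therefore a positive multiple of $a\sin\theta-r\kappa\sin3\theta$. For $\alpha>0$ we have $r\kappa/a=\sin\alpha/\sin3\alpha$, so its sign is $\psi_\alpha$ by Eq. (14). For $\alpha=0$ we have $r\kappa/a\le1/3$, and the same follows from $|\sin3\theta|\le3|\sin\theta|$. By Lemma 1, this is the solution of Eq. (25). Theorem 4 and Eq. (18) now give Eq. (29). ∎

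Take any fixed small $\Delta_{\rm ref}\ne0$ as the detuned reference. Within the interval (27), the amplification $S(D,0)/S(D,\Delta_{\rm ref})$ has the exact order $1+|\Delta_{\rm ref}|/D$. *It exceeds every bound as the material damping decreases, for soft and stiff joints alike.* By Eqs. (26) and (29), the driven beam itself takes part in this growth.

For example, $\alpha=15^\circ$ gives $p_{\rm exc}/(\mu N)\approx1.240$ and $a/\xi\approx0.043$. As $D\to0$, the driven mode then retains 4.3% of the resonant amplitude it would have without a joint. In the detuned system this fraction tends to zero.

The proof also identifies the mechanism. For $\lambda_3<\xi<1+r$, the right beam vibrates strongly enough that the leading-order joint velocity reverses six times per cycle instead of twice. During the additional intervals, the friction force pushes the left beam along its direction of motion. The fundamental friction force is thereby multiplied by $2\cos\alpha-1$.

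The doubling in [7] was found at the third-largest excitation level for the stiff joint, whose value is not listed there. If the levels are those given for the soft joint, it occurred at $p_{\rm exc}/(\mu N)=1.2$, which lies in the interval (27).

Above the classical limit, the leading-order amplification of $R$ is $d/(p-P_0)$, and Eq. (19) gives

$$1\le\frac d{p-P_0}\le\frac{\xi-\lambda_3}{\xi-1},\qquad\xi>1. \tag{31}$$

The upper bound is optimal among systems with a 1:3 resonance. Indeed, for fixed $\xi$ and $r\to\infty$, Eq. (30) gives $\kappa\to0$, $\alpha\to\pi/9$ and $a\to\xi-\lambda_3$.

### 4.4. On preventing the detrimental effects

Suppose that the joints were sized without regard to internal resonances, giving the classical limit $P_0$. Multiply all limit friction forces by $1/\lambda$. By Theorem 1(a), the new critical level is at least the original $P_0$. For $p<P_0$, the response is then bounded uniformly in damping and detuning (Theorem 3). At every excitation level, Eq. (19) gives $d\le(p-P_0)_+$.

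At leading order, the modified structure under its worst tuning thus performs at least as well as the original design would without internal resonance. No smaller factor achieves this for a single joint. The margins are listed in Tab. 1. The last one cannot be lowered for arbitrary $\mathcal H$, by Theorem 1(c).

**Table 1.** Increase of the limit friction forces that compensates for internal resonances (rounded up).

| Odd ratios present | Guaranteed $P_*/P_0$ | Increase |
|---|---|---|
| none | $1$ | 0 |
| 1:3 | $2\cos(\pi/9)-1$ | 13.8% |
| 1:5 | $2\cos(\pi/15)-1$ | 4.6% |
| 1:7 | $2\cos(\pi/21)-1$ | 2.3% |
| any combination | $\pi/4$ | 27.4% |

Several joints offer a second remedy. If their positions and limit forces satisfy Eq. (12), their higher harmonics cancel on the partner modes. Then $d=(p-P_0)_+$ without any added margin.

These rules concern the part of the response that grows as the damping decreases. The bounded part still depends on the joint stiffnesses, the limit forces and the detuning, and it can be substantial for soft joints. In particular, the present theory does not resolve the variations of 10–20% reported in [7] for a soft joint at $D=1\%$. Varying normal loads and coinciding natural frequencies are not covered.

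## 5. Conclusions

Under internal resonance, friction joints must cancel the excitation of the driven mode without exciting its partners. This requirement defines a critical excitation level $P_*$ between $\pi/4$ and one times the classical limit. Below it, all motions are ultimately bounded uniformly in damping and detuning. Above it, the worst response level is $d/\varepsilon$ up to a bounded remainder, and this value is reached at exact tuning. Only odd integer frequency ratios can lower the critical level.

For the two-beam system, the critical force ratio falls from $4/\pi$ to $(4/\pi)(2\cos20^\circ-1)$. Between these values, the peak stress has the order $1/(D+|\Delta|)$, so the loss can be arbitrarily larger than the doubling found earlier. Avoiding internal resonance is nevertheless not necessary to prevent this growth. A margin of 13.8% on the limit friction forces suffices for a 1:3 resonance, and a margin of 27.4% suffices for any combination of frequency ratios considered here.
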